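\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\arabic*)}}

\newcommand{\oto}{\mathrel{\rlap{\hspace{.5em}$\circ$}{\longrightarrow}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\renewcommand{\phi}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CP}{\mathcal{P}}
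\newcommand{\CPd}{\mathcal{P}^{\dag}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\Kphi}{\mathcal{K}\varphi}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\QSup}{\mathcal{Q}\text{-}\mathbf{Sup}}
\newcommand{\opccd}{\textsuperscript{op}(ccd)}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\dom}{dom}

\title{When does constructive complete distributivity imply regularity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a distributor $\varphi$ enriched in a small quantaloid $\mathcal{Q}$, let $\mathcal{K}\varphi$ be the $\mathcal{Q}$-category of fixed points of its Kan adjunction. Lai and Shen proved that constructive complete codistributivity of $\mathcal{K}\varphi$ implies regularity of $\varphi$, which in turn implies constructive complete distributivity (ccd) of $\mathcal{K}\varphi$. They asked for which $\mathcal{Q}$ the converses hold. We give necessary and sufficient conditions for each converse over an arbitrary small quantaloid. The criterion for ``$\mathcal{K}\varphi$ is (ccd) $\Longrightarrow$ $\varphi$ is regular'', which was unknown even for commutative integral quantales, concerns the transfinite powers of explicit matrices attached to $\mathcal{Q}$. For a commutative integral quantale that is finite, a chain, a frame or a BL-algebra, this implication is equivalent to being Girard. In general it is not: we construct a commutative integral quantale over which the implication holds and the law of double negation fails.
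\end{abstract}

\maketitle

\section{Introduction}

An arrow $f$ of a category is \emph{regular} if $f\circ g\circ f=f$ for some $g$. For relations between sets this equation has a lattice-theoretic meaning. By a theorem of Zarecki{\u\i} \cite{Zareckii}, extended by Xu and Liu \cite{XuLiu}, a relation $\phi$ is regular exactly when the lattice $\Kphi$ of fixed points of the adjunction it induces between powersets is completely distributive.

Lai and Shen \cite{LS} studied this theorem for distributors enriched in a small quantaloid $\CQ$. There, complete distributivity is understood in the constructive sense of Fawcett and Wood \cite{FW}, abbreviated (ccd), and has to be distinguished from its dual, {\opccd}. Their main result reads as follows.

\begin{thm}[\cite{LS}] \label{LS_thm}
For every $\CQ$-distributor $\phi$,
\begin{equation} \label{chain}
\Kphi\ \text{is {\opccd}}\ \Lra\ \phi\ \text{is regular}\ \Lra\ \Kphi\ \text{is (ccd)}.
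\end{equation}
If $\CQ$ is a Girard quantaloid, the three statements are equivalent. A commutative integral quantale over which they are equivalent for all $\phi$ is Girard.
\end{thm}

We consider two properties of $\CQ$:
\begin{itemize}
\item[(Z)] every $\CQ$-distributor $\phi$ for which $\Kphi$ is (ccd) is regular;
\item[(D)] $\Kphi$ is {\opccd} for every regular $\CQ$-distributor $\phi$.
\end{itemize}
Thus (Z) says that Zarecki{\u\i}'s theorem holds over $\CQ$. Two questions are posed in \cite[Section 9]{LS}. The first asks for a necessary and sufficient condition for (Z) when $\CQ$ is a commutative integral quantale. The second asks, for a general small quantaloid, for such conditions for (Z), for (D), and for the implication from (ccd) to {\opccd}. The purpose of this paper is to answer both.

To each object $X$ of $\CQ$ we attach a square matrix $\de_X$, indexed by the pairs $(\nu,\om)$ of parallel arrows $\nu\leq\om$ with domain $X$. Its entries are given by a formula in the meets, composites and residuals of $\CQ$ (Proposition \ref{delta_formula}). Squaring $\de_X$ transfinitely often produces an idempotent matrix $\de_X^{\infty}$. We regard the two coordinates $\nu$, $\om$ as columns.

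\begin{thm} \label{main}
Let $\CQ$ be a small quantaloid.
\begin{enumerate}
\item $\CQ$ satisfies {\rm(Z)} if, and only if, $\de_X^{\infty}\circ\om\leq\nu$ for every object $X$.
\item $\CQ$ satisfies {\rm(D)} if, and only if, the three statements in \eqref{chain} are always equivalent, if, and only if, the arrows of $\CQ$ satisfy the inequality \eqref{D_identity} below.
\item Suppose that $\CQ$ is a commutative quantale in which $\bv_i p_i=1$ implies $\bv_i p_i^2=1$. Then {\rm(Z)} is equivalent to {\rm(D)}. If $\CQ$ is also integral, {\rm(Z)} holds if, and only if, $\CQ$ is Girard.
\item There is a commutative integral quantale that satisfies {\rm(Z)} and is not Girard. Both implications in ``Girard $\Lra$ {\rm(D)} $\Lra$ {\rm(Z)}'' are strict already for finite quantaloids.
\end{enumerate}
\end{thm}

The hypothesis in (3) holds for all finite commutative quantales, all linearly ordered ones, all frames and all complete BL-algebras. One might therefore expect ``Girard'' to be the answer to the first question. Part (4) shows that it is not.

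Earlier work mostly concerns (D). Rosebrugh and Wood \cite{RW} showed that (ccd) lattices in a topos are closed under duals precisely when the topos is Boolean, and Lai and Zhang \cite[Theorem 1.1]{LZ} proved the analogue for commutative integral quantales. See \cite{GHK} for non-commutative quantales with a dualizing element, and \cite{LP} for a different representation problem for the lattices $\Kphi$ that also leads to the Girard condition. Part (2) is the easier half of our answer, and is an application of the enriched totally below relation of Stubbe \cite{Stubbe2007}. As for (Z), the equivalence between regularity of a finite matrix and projectivity of its row space is known over the tropical semiring; see \cite[Section 4]{IJK} and the work of Cohen, Gaubert and Quadrat cited there. A related result for exact semirings is in \cite{GJN}. Since (ccd) $\CQ$-categories are the projective $\CQ$-modules \cite{Stubbe2007}, property (Z) asks that embeddings between projective modules split. Bass's solution of this problem for rings \cite{Bass}, which involves a transfinite form of nilpotence, is a precedent for the shape of (1).

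After the preparations of Section \ref{Prelim}, parts (1), (2) and (3) are proved in Sections \ref{Sec_Z}, \ref{Sec_D} and \ref{Sec_comm}, respectively. The examples for (4) are in Sections \ref{Sec_D} and \ref{Sec_exotic}. We work in ZFC, and all quantales are unital.

\section{$\CQ$-relations and their supports} \label{Prelim}

Throughout, $\CQ$ is a small quantaloid. We follow the notation of \cite{LS}, except that the type of an element $x$ is written $|x|$. The residuals are determined by
\[g\circ f\leq h\iff g\leq h\lda f\iff f\leq g\rda h.\]
A \emph{$\CQ$-relation} $\phi:A\oto B$ between typed sets is a matrix of arrows $\phi(a,b):|a|\lra|b|$, and $(\psi\circ\phi)(a,c)=\bv_b\psi(b,c)\circ\phi(a,b)$. A \emph{row} on $B$ of type $Z$ is a $\CQ$-relation $\lam:B\oto\star_Z$, and a \emph{column} of type $V$ is a $\CQ$-relation $y:\star_V\oto B$. The columns of $\phi$ are the $\phi(a,-)$. Inequalities between $\CQ$-relations are always meant entrywise.

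For a $\CQ$-category $\bbA$, the presheaves are the rows with $\lam\circ\bbA\leq\lam$ and the copresheaves are the columns with $\bbA\circ y\leq y$. They form complete $\CQ$-categories with $\CP\bbA(\lam,\mu)=\mu\lda\lam$ and $\CPd\bbA(y,y')=y'\rda y$. The tensors in these are $f\otimes\lam=f\circ\lam$ and $f\otimes y=y\lda f$. Typed sets are regarded as discrete $\CQ$-categories. In particular, $\CP X:=\CP\star_X$ consists of all arrows with domain $X$, and the infimum of a copresheaf $y$ on $\CP X$ is
\begin{equation} \label{inf_PX}
\inf y=\bw_{\dom p=X}y(p)\rda p.
\end{equation}

A complete $\CQ$-category $\bbA$ is \emph{(ccd)} if $\sup:\CP\bbA\lra\bbA$ has a left adjoint, and \emph{\opccd} if $\inf:\CPd\bbA\lra\bbA$ has a right adjoint. Let $\QSup$ be the category of skeletal complete $\CQ$-categories and left adjoint $\CQ$-functors. Its arrows are the type-preserving maps that preserve tensors and underlying joins \cite{Stubbe2005,Stubbe2006}. For a distributor $\phi:\bbA\oto\bbB$, the Kan adjunction $\phi^*\dashv\phi_*$ is given by $\phi^*\lam=\lam\circ\phi$ and $\phi_*\mu=\mu\lda\phi$, and $\Kphi\subseteq\CP\bbB$ consists of the fixed points of $\phi_*\phi^*$.

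\begin{prop}[See {\cite[Sections 3, 4 and 6]{LS}}] \label{known}
\leavevmode
\begin{enumerate}
\item A skeletal complete $\CQ$-category is (ccd) if, and only if, it is a retract in $\QSup$ of some $\CP\bbB$. Dually, it is {\opccd} if, and only if, it is a retract in $\QSup$ of some $\CPd\bbB$.
\item $\Kphi$ is isomorphic to the image of $\phi^*$, and depends only on the underlying $\CQ$-relation of $\phi$.
\end{enumerate}
\end{prop}

Regularity also depends only on the underlying $\CQ$-relation: if $\phi\circ\psi\circ\phi=\phi$ for a $\CQ$-relation $\psi$, then the distributor $\bbA\circ\psi\circ\bbB$ satisfies the same equation. Hence it suffices to test (Z) on $\CQ$-relations.

\begin{defn}
A \emph{support} of a $\CQ$-relation $\phi:A\oto B$ is a $\CQ$-relation $\theta:B\oto B$ such that $\theta\circ\phi=\phi$ and
\[\lam\circ\phi\leq\mu\circ\phi\ \Lra\ \lam\circ\theta\leq\mu\circ\theta\]
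for all rows $\lam,\mu$ on $B$ of the same type.
\end{defn}

In semigroup language, a support is an idempotent $\mathcal{R}^*$-related to $\phi$; compare \cite{Fountain,GJN}. The next lemma adapts the familiar link between such idempotents and projectivity.

\begin{lem} \label{support}
Let $\phi:A\oto B$ be a $\CQ$-relation.
\begin{enumerate}
\item $\Kphi$ is (ccd) if, and only if, $\phi$ has a support.
\item Every support $\theta$ is idempotent, and $\rho:=\phi\circ(\phi\rda\theta)$ satisfies
\[\rho\leq\theta,\qquad\theta\circ\rho=\rho,\qquad\rho\circ\theta\leq\rho.\]
Moreover, $\phi$ is regular if, and only if, $\theta\leq\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\bbM\cong\Kphi$ be the image of $\phi^*$, which is closed under joins and tensors in $\CP A$. The corestriction $P:\CP B\lra\bbM$ of $\phi^*$ has a right adjoint $R$ with $PR=1$. If $T\dashv\sup_{\bbM}$, then $S=\sup_{\CP B}R^{\ra}T$ is a left adjoint, where $R^{\ra}$ denotes direct image of presheaves, and
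\[PS={\sup}_{\bbM}(PR)^{\ra}T={\sup}_{\bbM}T=1.\]
Since $SP$ preserves joins and tensors, it has the form $\lam\mapsto\lam\circ\theta$. Now $PSP=P$ gives $\theta\circ\phi=\phi$, and the monotonicity of $S$ shows that $\theta$ is a support. Conversely, for a support $\theta$ the map $\lam\circ\phi\mapsto\lam\circ\theta$ is a well-defined section of $P$ in $\QSup$, so that $\bbM$ is (ccd).

(2) From $\lam\circ\theta\circ\phi=\lam\circ\phi$ we get $\lam\circ\theta\circ\theta=\lam\circ\theta$ for all $\lam$, so $\theta$ is idempotent. The displayed formulas follow from $\theta\circ\phi=\phi$ and $(\phi\rda\theta)\circ\theta\leq\phi\rda\theta$. If $\theta=\rho$, then $\phi=\phi\circ(\phi\rda\theta)\circ\phi$. If $\phi\circ\psi\circ\phi=\phi$, then $\lam\circ\phi\circ\psi\circ\theta=\lam\circ\theta$ for all $\lam$. Thus $\theta=\phi\circ(\psi\circ\theta)\leq\rho$.
\end{proof}

We shall often fix $b_0\in B$ and consider the columns $\ka=\theta(b_0,-)$ and $n=\rho(b_0,-)$. They satisfy $n\leq\ka$, $\theta\circ\ka=\ka$ and $\theta\circ n=n$. Since $n=\phi\circ(\phi\rda\ka)$, for every column $y$ of $\phi$ and every arrow $s:|b_0|\lra|y|$ we have
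\begin{equation} \label{column}
y\circ s\leq\ka\ \Lra\ y\circ s\leq n.
\end{equation}

\section{When (ccd) implies regularity} \label{Sec_Z}

The idea is to make the situation \eqref{column} universal. Fix $X\in\ob\CQ$. Let $D_X$ be the set of pairs $m=(\nu(m),\om(m))$ of parallel arrows $\nu(m)\leq\om(m)$ with domain $X$, the type of $m$ being their codomain. Then $\nu$ and $\om$ are columns on $D_X$ of type $X$. They are copresheaves on the $\CQ$-category $\bbD=\bbD_X$ with objects $D_X$ and
\[\bbD(m,l)=(\nu(l)\lda\nu(m))\wedge(\om(l)\lda\om(m)).\]

\begin{defn}
A column $y$ on $D_X$ is \emph{balanced} if $y\circ s\leq\om$ implies $y\circ s\leq\nu$ for all $s:X\lra|y|$. For rows $\lam,\mu$ of the same type, write $\lam\preceq\mu$ if $\lam\circ y\leq\mu\circ y$ for all balanced $y$. We define $\de=\de_X:D_X\oto D_X$ to be the largest $\CQ$-relation such that
\begin{equation} \label{delta_def}
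\lam\preceq\mu\ \Lra\ \lam\circ\de\leq\mu\qquad\text{for all presheaves }\lam,\mu\text{ on }\bbD.
\end{equation}
That is, $\de(m,l)=\bw\{\lam(l)\rda\mu(m)\mid\lam,\mu\in\CP\bbD,\ \lam\preceq\mu\}$.
\end{defn}

Taking $\lam=\mu=\bbD(-,l)$ shows that $\de\leq\bbD$. As $\bbD\circ\de\circ\bbD$ also satisfies \eqref{delta_def}, $\de$ is a distributor $\bbD\oto\bbD$, and hence $\de\circ\de\leq\de$. Put
\[\de^{(0)}=\de,\qquad\de^{(\alpha+1)}=\de^{(\alpha)}\circ\de^{(\alpha)},\qquad\de^{(\beta)}=\bw_{\alpha<\beta}\de^{(\alpha)}\quad(\beta\text{ a limit ordinal}).\]
By induction these are transitive distributors forming a decreasing chain. Its eventual value $\de^{\infty}=\de_X^{\infty}$ is an idempotent distributor. A second induction shows that, for every $\CQ$-relation $\gamma:D_X\oto D_X$,
\begin{equation} \label{coinduction}
\gamma\leq\de\quad\text{and}\quad\gamma\leq\gamma\circ\gamma\quad\Lra\quad\gamma\leq\de^{\infty}.
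\end{equation}
Applying this to a matrix with a single non-bottom entry gives
\begin{equation} \label{diagonal}
1_{|m|}\leq\de(m,m)\ \Lra\ 1_{|m|}\leq\de^{\infty}(m,m).
\end{equation}

Let $\Psi$ be the $\CQ$-relation with codomain $D_X$ whose columns are all the balanced columns. Thus $\Psi\rda\om\leq\Psi\rda\nu$, and $\lam\preceq\mu$ means $\lam\circ\Psi\leq\mu\circ\Psi$. Finally, put $\Phi_X=\de_X^{\infty}\circ\Psi$.

\begin{thm} \label{Z_thm}
For a small quantaloid $\CQ$, the following statements are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\CQ$ satisfies {\rm(Z)}.
\item $\Phi_X$ is regular for every $X\in\ob\CQ$.
\item $\de_X^{\infty}\circ\om\leq\nu$ for every $X\in\ob\CQ$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)${}\Lra{}$(ii): We show that $\theta=\de^{\infty}$ is a support of $\Phi=\Phi_X$. Clearly $\theta\circ\Phi=\Phi$. If $\lam\circ\Phi\leq\mu\circ\Phi$, then $\lam\circ\theta$ and $\mu\circ\theta$ are presheaves with $\lam\circ\theta\preceq\mu\circ\theta$, and so
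\[\lam\circ\theta=\lam\circ\theta\circ\theta\leq\lam\circ\theta\circ\de\leq\mu\circ\theta.\]
Hence $\CK\Phi$ is (ccd) by Lemma \ref{support}, and $\Phi$ is regular by (Z).

(ii)${}\Lra{}$(iii): Keep $\theta=\de^{\infty}$. We first claim that $\theta\rda\om\leq\om$. For $m\in D_X$ let $\overline{m}=(\om(m),\om(m))$. The column with the single entry $1_{|m|}$ at $\overline{m}$ is balanced, because $\nu(\overline{m})=\om(\overline{m})$. So $\lam\preceq\mu$ implies $\lam(\overline{m})\leq\mu(\overline{m})$, which means $1\leq\de(\overline{m},\overline{m})$. By \eqref{diagonal} and $1\leq\bbD(m,\overline{m})$ we obtain
\[1\leq\theta(\overline{m},\overline{m})\circ\bbD(m,\overline{m})\leq\theta(m,\overline{m}).\]
Therefore $(\theta\rda\om)(m)\leq\theta(m,\overline{m})\rda\om(\overline{m})\leq\om(m)$, as claimed.

Since $\theta\leq\bbD$, we also have $\om\leq\theta\rda\om$ and $\nu\leq\theta\rda\nu$. Consequently
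\[\Phi\rda\om=\Psi\rda(\theta\rda\om)=\Psi\rda\om\leq\Psi\rda\nu\leq\Psi\rda(\theta\rda\nu)=\Phi\rda\nu.\]
As $\Phi$ is regular with support $\theta$, Lemma \ref{support} gives $\theta=\Phi\circ\chi$ for some $\chi$. Thus
\[\om\leq\theta\rda\om=\chi\rda(\Phi\rda\om)\leq\chi\rda(\Phi\rda\nu)=\theta\rda\nu,\]
that is, $\theta\circ\om\leq\nu$.

(iii)${}\Lra{}$(i): Let $\phi:A\oto B$ have a support $\theta$. Fix $b_0\in B$, put $X=|b_0|$, and let $\ka$ and $n$ be as in \eqref{column}. By Lemma \ref{support} it suffices to prove $\ka\leq n$. Consider the type-preserving map
\[F:B\lra D_X,\qquad Fb=(n(b),\ka(b)).\]
Since $\theta\circ\ka=\ka$ and $\theta\circ n=n$, we have $\theta(b,b')\leq\bbD(Fb,Fb')$.

{\bf Step 1.} $\theta(b,b')\leq\de(Fb,Fb')$. For $a\in A$ define a column on $D_X$ by
\[y_a(l)=\bv_{Fb=l}\phi(a,b).\]
Then $y_a\circ s\leq\om$ is equivalent to $\phi(a,-)\circ s\leq\ka$, and $y_a\circ s\leq\nu$ is equivalent to $\phi(a,-)\circ s\leq n$. So $y_a$ is balanced by \eqref{column}. Let $\lam\preceq\mu$ be presheaves on $\bbD$, and write $\lam F$ for the row $b\mapsto\lam(Fb)$. Then
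\[(\lam F\circ\phi)(a)=\lam\circ y_a\leq\mu\circ y_a=(\mu F\circ\phi)(a).\]
As $\theta$ is a support and $\mu$ is a presheaf, $\lam F\circ\theta\leq\mu F\circ\theta\leq\mu F$. In other words, $\theta(b,b')\leq\lam(Fb')\rda\mu(Fb)$, as required.

{\bf Step 2.} $\theta(b,b')\leq\de^{\infty}(Fb,Fb')$. Put $\gamma(m,l)=\bv\{\theta(b,b')\mid Fb=m,\ Fb'=l\}$. Step 1 gives $\gamma\leq\de$, and the idempotency of $\theta$ gives $\gamma\leq\gamma\circ\gamma$. Now apply \eqref{coinduction}.

{\bf Step 3.} For every $b'\in B$,
\[\ka(b')=\bv_{b\in B}\theta(b,b')\circ\ka(b)\leq\bv_{b\in B}\de^{\infty}(Fb,Fb')\circ\om(Fb)\leq\nu(Fb')=n(b').\qedhere\]
\end{proof}

It remains to compute $\de$ without reference to rows and columns. For $d:Y\lra Z$, $t:V\lra Z$ and $r:X\lra Y$ put
\begin{equation} \label{E_def}
E(d,t,r)=\bw_{\dom p=Y}\big((d\lda p)\rda t\big)\rda(p\circ r)\ :\ X\lra V.
\end{equation}
We abbreviate $E(d,t)=E(d,t,1_Y)$ and $e_d=E(d,d)$. The term $p=1_Y$ shows that $e_d\leq 1_Y$. The arrow $e_d$ measures the extent to which the law $(d\lda p)\rda d=p$ holds.

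\begin{prop} \label{delta_formula}
For $m,l\in D_X$,
\[\de_X(m,l)=\bw_{\dom d=|m|}c(d)\rda d,\]
where, for $d:|m|\lra Z$, $c(d)$ is the meet of the arrows $t\lda q$ over all objects $V$ and all $q:V\lra|l|$, $t:V\lra Z$ such that
\begin{equation} \label{qt}
(d\lda\bbD(m,l))\circ q\leq t\qquad\text{and}\qquad q\circ E(d,t,\om(m))\leq\nu(l).
\end{equation}
\end{prop}

\begin{proof}
For a presheaf $\mu$, the largest row $\lam$ with $\lam\preceq\mu$ is $\mu^+=(\mu\circ\Psi)\lda\Psi$. It is a presheaf, since $\bbD\circ y$ is balanced whenever $y$ is. The largest presheaf $\mu$ with $\mu(m)\leq d$ is $\mu_d=d\lda\bbD(m,-)$. Hence $\de(m,l)=\bw_d\mu_d^+(l)\rda d$, and we must prove
\[\bw_{y\text{ balanced}}(\mu_d\circ y)\lda y(l)=c(d).\]

Let $y$ be balanced, and put $q=y(l)$, $t=\mu_d\circ y$ and $E=E(d,t,\om(m))$. The first inequality in \eqref{qt} is clear. For each $l'\in D_X$ we have $y(l')\leq(d\lda\bbD(m,l'))\rda t$. The term $p=\bbD(m,l')$ of \eqref{E_def} therefore gives
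\[y(l')\circ E\leq\bbD(m,l')\circ\om(m)\leq\om(l').\]
Thus $y\circ E\leq\om$, whence $y\circ E\leq\nu$, and the second inequality in \eqref{qt} follows. This proves $c(d)\leq\mu_d^+(l)$.

Conversely, let $(q,t)$ satisfy \eqref{qt}. For each $p$ with domain $|m|$, let $l_p=(p\circ\om(m),p\circ\om(m))$. Let $y$ be the least column such that $y(l)\geq q$ and $y(l_p)\geq(d\lda p)\rda t$ for all $p$. Since $p\leq\bbD(m,l_p)$, we have $\mu_d(l_p)\leq d\lda p$, and so $\mu_d\circ y\leq t$. If $y\circ s\leq\om$, then $s\leq E(d,t,\om(m))$, so that $q\circ s\leq\nu(l)$. As $\nu$ and $\om$ agree at every $l_p$, it follows that $y\circ s\leq\nu$. Hence $y$ is balanced, and $\mu_d^+(l)\leq t\lda q$.
\end{proof}

In particular, (Z) is decidable for finite quantaloids. The criterion also has a simple consequence that is useful for arbitrary $\CQ$.

\begin{cor} \label{cover}
If $\CQ$ satisfies {\rm(Z)}, then $\bv_{\dom d=X}e_d=1_X$ for every $X\in\ob\CQ$.
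\end{cor}

\begin{proof}
Let $e\leq 1_X$ be this join, and take $m=l=(e,1_X)$. Then $\bbD(m,m)=1_X$, and $(q,t)=(1_X,d)$ satisfies \eqref{qt} for every $d$. Hence $c(d)\leq d$ and $1_X\leq\de(m,m)$. By \eqref{diagonal} and Theorem \ref{Z_thm}, $1_X\leq\de^{\infty}(m,m)\circ\om(m)\leq\nu(m)=e$.
\end{proof}

\section{When regularity implies {\opccd}} \label{Sec_D}

For arrows $d$, $r$ with a common domain, put
\[\sigma(d,r)=\bw_t t\lda\big(r\lda E(d,t)\big),\]
where $t$ runs through the arrows with the same codomain as $d$.

\begin{thm} \label{D_thm}
For a small quantaloid $\CQ$, the following statements are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item Every (ccd) $\CQ$-category is {\opccd}.
\item For every $\phi$, if $\Kphi$ is (ccd), then it is {\opccd}.
\item For every $\phi$, the three statements in \eqref{chain} are equivalent.
\item $\CQ$ satisfies {\rm(D)}.
\item $\CP X$ is {\opccd} for every $X\in\ob\CQ$.
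\item For every arrow $r$ of $\CQ$,
\begin{equation} \label{D_identity}
\bw_{\dom d=\dom r}\sigma(d,r)\rda d\ \leq\ r.
\end{equation}
\end{enumerate}
In particular, {\rm(D)} implies {\rm(Z)}.
\end{thm}

\begin{proof}
(i)${}\Lra{}$(ii)${}\Lra{}$(iii)${}\Lra{}$(iv) is immediate from \eqref{chain}. For (iv)${}\Lra{}$(v), note that $\CP X=\CK 1_X$.

(v)${}\Lra{}$(i): Let $\bbA$ be (ccd), without loss of generality skeletal, with typed set of objects $A$. In $\QSup$ it is a retract of $\CP\bbA$, which is a retract of $\CP A=\prod_{a\in A}\CP|a|$. By Proposition \ref{known}(1), each $\CP|a|$ is a retract of some $\CPd\bbB_a$. Hence $\bbA$ is a retract of $\prod_a\CPd\bbB_a\cong\CPd(\coprod_a\bbB_a)$, and is {\opccd}.

(v)${}\iff{}$(vi): Write $\bbM=\CP X$. For $r\in\bbM$ let
\[Sr=\bw_{y\in\CPd\bbM}y\lda(r\lda\inf y),\]
the meet being entrywise. This is the entrywise largest copresheaf such that $\bbM(\inf y,r)\leq\CPd\bbM(y,Sr)$ for all $y$. If $\inf Sr\leq r$ for all $r$, then also
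\[\CPd\bbM(y,Sr)\leq\bbM(\inf y,\inf Sr)\leq\bbM(\inf y,r),\]
so $\inf\dashv S$. Conversely, if $\inf\dashv S'$, then $S'r\leq Sr$ entrywise, and \eqref{inf_PX} gives $\inf Sr\leq\inf S'r\leq r$. So $\bbM$ is {\opccd} exactly when $\inf Sr\leq r$ for all $r$.

The largest copresheaf $y$ with $y(d)\leq t$ is $p\mapsto(d\lda p)\rda t$, and its infimum is $E(d,t)$. As $\inf$ reverses the entrywise order, these copresheaves suffice to compute $(Sr)(d)$. Thus $(Sr)(d)=\sigma(d,r)$, and $\inf Sr\leq r$ is \eqref{D_identity}.
\end{proof}

At the beginning of \cite[Section 8]{LS} it is asked whether (iii) forces $\CQ$ to be Girard. It does not.

\begin{exmp} \label{D_not_Girard}
Let $\CQ$ have two objects $X,Y$ and four two-element hom-lattices, with the composites $X\lra Y\lra X$ and $Y\lra X\lra Y$ all equal to $\bot$. For $d=\bot:X\lra Y$, the assignment $p\mapsto d\lda p$ is an order-reversing bijection $\CQ(X,W)\lra\CQ(W,Y)$ for both objects $W$, with inverse $q\mapsto q\rda d$. Since
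\[(d\lda p')\rda(d\lda p)=\big((d\lda p')\rda d\big)\lda p=p'\lda p,\]
it is an isomorphism $\CP X\cong\CPd Y$. By symmetry $\CP Y\cong\CPd X$, so (D) holds. But for any $d_X:X\lra X$, the arrow $d_X\lda f$ is the same for both $f:X\lra Y$. So $\CQ$ has no dualizing family.
\end{exmp}

The next example separates (Z) from (D), and shows that no fixed finite power of $\de_X$ can replace $\de_X^{\infty}$ in Theorem \ref{Z_thm}.

\begin{exmp} \label{Z_not_D}
Let $L_j$ be the chain $x^0>x^1>\dots>x^j=\bot$, with $x^i=\bot$ for $i\geq j$. For $k\geq 1$, let $\CQ_k$ have two objects $X,Y$ and
\[\CQ_k(X,X)=\CQ_k(X,Y)=L_k,\qquad\CQ_k(Y,Y)=L_{k+1},\qquad\CQ_k(Y,X)=\{\bot\}.\]
Non-bottom arrows are composed by adding exponents, and $\bot$ is absorbing. Write $f$ for $x^0:X\lra Y$, and $z_U$ for the least non-bottom arrow $U\lra Y$. Comparing exponents, one sees:
\begin{enumerate}[label={\rm(\alph*)}]
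\item $z_U\circ q=\bot$ unless $q=1_U$;
\item if $p'\not\leq p:U\lra W$, then some $h:W\lra Y$ has $h\circ p=\bot\neq h\circ p'$;
\item every composite of $k+1$ non-identity arrows is $\bot$.
\end{enumerate}

\emph{$\CQ_k$ satisfies {\rm(Z)}.} Let $\theta$ be a support of $\phi$, and suppose that $\theta(b_0,l)=1_U\neq\rho(b_0,l)$. With $\ka$, $n$ as in \eqref{column}, let $\mu$ be the largest row of type $Y$ with $\mu\circ\ka=\bot$. Let $\lam$ be the row with the single entry $z_U$ at $l$, and let $y$ be a column of $\phi$. If $y(l)\neq 1_U$, then $\lam\circ y=\bot$ by (a). If $y(l)=1_U$, then $y\not\leq n$, so $y\not\leq\ka$ by \eqref{column}, and (b) gives $\mu\circ y\geq z_U=\lam\circ y$. Thus $\lam\circ\phi\leq\mu\circ\phi$, and hence $z_U=\lam\circ\ka\leq\mu\circ\ka=\bot$, a contradiction. So $\rho$ agrees with $\theta$ at all identity entries of $\theta$. By (c) and Lemma \ref{support},
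\[\theta=\theta^{k+1}\leq\bv_{i+j=k}\theta^i\circ\rho\circ\theta^j\leq\rho,\]
and $\phi$ is regular.

\emph{$\CQ_k$ does not satisfy {\rm(D)}.} Let $y$ be the copresheaf of type $X$ on $\CP Y$ whose entries are all $\bot$. Then $\inf y\in\CQ_k(Y,X)$, so $f\otimes\inf y=\bot$. On the other hand, by \eqref{inf_PX},
\[\inf(f\otimes y)=(\bot\lda f)\rda\bot=x^k\rda\bot=x\neq\bot\quad\text{in }L_{k+1}.\]
Thus $\inf$ does not preserve tensors, and $\CP Y$ is not {\opccd}.

\emph{The $k$-fold composite $\de_Y^k$ fails $\de_Y^k\circ\om\leq\nu$.} Let $m=(\bot,1_Y)\in D_Y$. The column with the single entry $f$ at $m$ is balanced, because $\CQ_k(Y,X)$ is trivial. So $\lam\preceq\mu$ implies $\lam(m)\circ f\leq\mu(m)\circ f$, which implies $\lam(m)\circ x\leq\mu(m)$. Hence $\de_Y(m,m)\geq x$, and $(\de_Y^k\circ\om)(m)\geq x^k>\bot=\nu(m)$.
\end{exmp}

\section{When $\CQ$ is a commutative quantale} \label{Sec_comm}

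In a commutative quantale we write the product by juxtaposition, $p\ra q$ for the residual, and $\neg p$ for $p\ra\bot$. Then
\[e_d=\bw_{p\in\CQ}\big((p\ra d)\ra d\big)\ra p.\]
If $\CQ$ is integral, it is Girard exactly when $\neg\neg p=p$ for all $p$, that is, when $e_{\bot}=1$. Corollary \ref{cover} says that (Z) forces $\bv_d e_d=1$. The same condition on powers of the $e_d$ is sufficient.

\begin{prop} \label{powers}
Let $\CQ$ be a commutative quantale.
\begin{enumerate}
\item If $\bv_d e_d^3=1$, then $\CQ$ satisfies {\rm(D)}.
\item If $\CQ$ is integral, then it is Girard if, and only if, $\bv_d e_d^2=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $d$, and write $e=e_d$ and $j(p)=(p\ra d)\ra d$, so that $e\,j(p)\leq p$ for all $p$.

(1) Since $((p\ra d)\ra t)(t\ra d)\leq j(p)$, we have $e(t\ra d)\leq E(d,t)$. For $u=E(d,t)\ra r$ it follows that
\[u\,e\,(t\ra d)(r\ra d)\leq d.\]
Hence $u\,e\,(r\ra d)\leq j(t)$, and $u\,e^2(r\ra d)\leq t$. As $t$ is arbitrary, $e^2(r\ra d)\leq\sigma(d,r)$. If $v$ denotes the left side of \eqref{D_identity}, then $v\,\sigma(d,r)\leq d$. Thus $ve^2\leq j(r)$ and $ve^3\leq r$. Taking the join over $d$ gives $v\leq r$.

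(2) By integrality $j(\bot)=d$, so $ed=\bot$. Therefore $e(p\ra d)\leq\neg p$, and
\[e\,(\neg\neg p)(p\ra d)=\bot\leq d.\]
Thus $e\,\neg\neg p\leq j(p)$ and $e^2\,\neg\neg p\leq p$. This shows $e_d^2\leq e_{\bot}$ for every $d$, which gives the ``if'' part. For the converse take $d=\bot$.
\end{proof}

Consider the following condition on a commutative quantale:
\begin{equation} \label{squares}
\bv_{i\in I}p_i=1\ \Lra\ \bv_{i\in I}p_i^2=1.
\end{equation}

\begin{thm} \label{comm_thm}
For a commutative quantale $\CQ$ satisfying \eqref{squares}, properties {\rm(Z)} and {\rm(D)} are equivalent. If $\CQ$ is moreover integral, they hold if, and only if, $\CQ$ is Girard.
\end{thm}

\begin{proof}
Assume (Z). Corollary \ref{cover} and two applications of \eqref{squares} give $\bv_d e_d^4=1$. Since $e_d\leq 1$, Proposition \ref{powers} yields (D), and yields the Girard property in the integral case. The remaining implications are in Theorems \ref{LS_thm} and \ref{D_thm}.
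\end{proof}

\begin{exmp}
Condition \eqref{squares} holds in each of the following cases.
\begin{enumerate}
\item The unit is compact, as in a finite quantale or the quantale of ideals of a commutative unital ring. Indeed, if $1=p_1\vee\dots\vee p_k$, then every term in the expansion of $(p_1\vee\dots\vee p_k)^{k+1}$ has a repeated factor.
\item $pq\leq p^2\vee q^2$ for all $p,q\leq 1$, since $1=\bv_{i,j}p_ip_j$. This covers frames and chains, in particular Lawvere's quantale and all left continuous t-norms. It also covers integral quantales with $(p\ra q)\vee(q\ra p)=1$, such as complete BL-algebras: multiply this equation by $pq$.
\end{enumerate}
Thus a frame satisfies (Z) exactly when it is Boolean, and a complete BL-algebra satisfies (Z) exactly when it is an MV-algebra.
\end{exmp}

\section{Regularity and (ccd) may agree without double negation} \label{Sec_exotic}

We now show that \eqref{squares} cannot be removed from Theorem \ref{comm_thm}. The construction starts from a Girard quantale whose unit is a join of elements of square $\bot$.

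\begin{lem} \label{G_lemma}
There is a commutative integral Girard quantale $G$ with elements $\ep_i$ and $a_{ij}$ $(i,j\in\bbN)$ such that
\begin{enumerate}
\item $a_{ii}=1$, $a_{ij}=a_{ji}=a_{ij}^2$ and $a_{ij}a_{jk}\leq a_{ik}$;
\item $\ep_i\leq a_{ij}$, $\ep_i^2=\bot$ and $\bv_i\ep_i=1$;
\item $a_{01}\neq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{configuration} consists of a finite set of undirected edges between distinct points of $\bbN$, and a finite multiset of \emph{tokens} placed on points of $\bbN$. Configurations form a commutative monoid $M$, the product being union of edge sets and sum of multisets. Call a configuration \emph{bad} if some connected component, possibly an isolated point, carries at least two tokens. The bad configurations form an ideal $N$ of $M$.

We use Girard's phase construction \cite{Girard,Rosenthal}. For $S\subseteq M$ put
\[S^{\perp}=\{v\in M\mid uv\in N\text{ for all }u\in S\}.\]
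The sets with $S=S^{\perp\perp}$ form a commutative Girard quantale $G$, with dualizing element $N$ and unit $N^{\perp}$, and $S\mapsto S^{\perp\perp}$ is a quantale homomorphism from the powerset of $M$ onto $G$. Since $N$ is an ideal, $N^{\perp}=M$, so $G$ is integral and $N$ is its bottom. Write $[u]=\{u\}^{\perp\perp}$. Then $[u][u']=[uu']$, and $[u]\leq[u']$ holds exactly when $u'v\in N$ implies $uv\in N$ for all $v\in M$.

Let $\ep_i$ be the class of a single token at $i$. For $i\neq j$ let $a_{ij}$ be the class of the single edge $\{i,j\}$, and let $a_{ii}=1$. The equations in (1) are clear. The inequality holds because adding the edges $\{i,j\}$ and $\{j,k\}$ connects everything that adding $\{i,k\}$ connects.

If $v$ is not bad but becomes bad on adding the edge $\{i,j\}$, then the component of $i$ in $v$ carries a token. So $v$ also becomes bad on adding a token at $i$, and $\ep_i\leq a_{ij}$. Two tokens at $i$ are bad, so $\ep_i^2=\bot$. A configuration that is not bad remains so when a token is added at a point that it does not involve. Hence $(\bv_i\ep_i)^{\perp}=N$, that is, $\bv_i\ep_i=1$.

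Finally, the configuration with one token at $0$, one at $1$ and no edges is not bad, but becomes bad on adding $\{0,1\}$. This proves (3).
\end{proof}

Let $\CQ_{\ast}$ be the set of families $p=(p_{\ast},p_0,p_1,\dots)$ in $G$ such that
\[p_{\ast}\leq p_i\qquad\text{and}\qquad a_{ij}p_j\leq p_i\qquad(i,j\in\bbN).\]
It is closed under componentwise joins. Define a product by
\[(pq)_{\ast}=p_{\ast}q_{\ast},\qquad(pq)_i=p_{\ast}q_i\vee p_iq_{\ast}.\]
This product maps into $\CQ_{\ast}$, is associative and commutative, and preserves joins in each variable. For $g\in G$ the constant family $\overline{g}$ acts by componentwise multiplication by $g$. In particular the top element $\overline{1}$ is the unit, and $\CQ_{\ast}$ is a commutative integral quantale. For each fixed $i$ and all $p,q\in\CQ_{\ast}$,
\begin{equation} \label{approx}
p_{\ast}\leq q_{\ast}\ \text{ and }\ p_i\leq q_i\quad\Lra\quad\overline{\ep_i}\,p\leq q,
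\end{equation}
because $\ep_ip_j\leq a_{ij}^2p_j\leq a_{ij}p_i\leq a_{ij}q_i\leq q_j$ for every $j$.

\begin{thm} \label{exotic}
The commutative integral quantale $\CQ_{\ast}$ satisfies {\rm(Z)} and is not Girard.
\end{thm}

\begin{proof}
{\bf Step 1.} $\CQ_{\ast}$ is not Girard. Define $p,p'\in\CQ_{\ast}$ by $p_{\ast}=p'_{\ast}=\bot$, $p_j=a_{0j}$ and $p'_j=1$. They are distinct since $a_{01}\neq 1$. Each of $pr=\bot$ and $p'r=\bot$ is equivalent to $r_{\ast}=\bot$. So $\neg p=\neg p'$.

In the rest of the proof $\neg$ refers to $G$. Let $\phi:A\oto B$ be a $\CQ_{\ast}$-relation with a support $\theta$, and let $\rho$ be as in Lemma \ref{support}.

{\bf Step 2.} The entries of $\theta$ and $\rho$ have the same $\ast$-components. Fix $b_0,l\in B$ and $i\in\bbN$, and let $\ka$, $n$ be as in \eqref{column}. Define a row $\mu$ on $B$ by
\[\mu(b)_{\ast}=\neg(\ka(b)_i),\qquad\mu(b)_j=\neg(\ka(b)_{\ast})\quad(j\in\bbN).\]
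Its entries lie in $\CQ_{\ast}$ since $\ka(b)_{\ast}\leq\ka(b)_i$. For any column $y$,
\begin{equation} \label{mu_y}
(\mu\circ y)_i=\bv_{b\in B}\Big(\neg(\ka(b)_i)\,y(b)_i\ \vee\ \neg(\ka(b)_{\ast})\,y(b)_{\ast}\Big).
\end{equation}
In particular $(\mu\circ\ka)_i=\bot$. Put $u=\ep_i\,\neg(n(l)_{\ast})$, and define $c\in\CQ_{\ast}$ by $c_{\ast}=\bot$ and $c_j=ua_{ij}$. Let $\lam$ be the row with the single entry $c$ at $l$. We claim that $\lam\circ\phi\leq\mu\circ\phi$.

Let $y$ be a column of $\phi$, and put $s=\neg((\mu\circ y)_i)$. By \eqref{mu_y} and double negation in $G$,
\[s\,y(b)_i\leq\ka(b)_i\qquad\text{and}\qquad s\,y(b)_{\ast}\leq\ka(b)_{\ast}\qquad(b\in B).\]
So $y\circ\overline{\ep_is}\leq\ka$ by \eqref{approx}, and $y\circ\overline{\ep_is}\leq n$ by \eqref{column}. In particular $\ep_is\,y(l)_{\ast}\leq n(l)_{\ast}$. Hence $u\,y(l)_{\ast}\,s=\bot$, that is, $u\,y(l)_{\ast}\leq(\mu\circ y)_i$. Now $(\lam\circ y)_{\ast}=\bot$, and for every $j$,
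\[(\lam\circ y)_j=a_{ij}\,u\,y(l)_{\ast}\leq a_{ij}(\mu\circ y)_i\leq(\mu\circ y)_j.\]
This proves the claim.

As $\theta$ is a support, it follows that $\lam\circ\ka\leq\mu\circ\ka$. Comparing $i$-components, we find
\[\ep_i\,\neg(n(l)_{\ast})\,\ka(l)_{\ast}=\bot.\]
This holds for every $i$, and $\bv_i\ep_i=1$. Therefore $\ka(l)_{\ast}\leq n(l)_{\ast}$, as required.

{\bf Step 3.} $\phi$ is regular. If $p_{\ast}=p'_{\ast}$ and $q_{\ast}=q'_{\ast}$ in $\CQ_{\ast}$, the definition of the product gives $pq\leq p'q\vee pq'$. By Step 2 and Lemma \ref{support},
\[\theta=\theta\circ\theta\leq(\rho\circ\theta)\vee(\theta\circ\rho)\leq\rho,\]
and the same lemma shows that $\phi$ is regular.
\end{proof}

The quantale $G$ also shows that the necessary condition of Corollary \ref{cover} is not sufficient.

\begin{exmp} \label{cover_not_Z}
Let $\CQ=\{(p_0,p_1)\in G^2\mid p_0\leq p_1\}$ with componentwise joins and products. This is a commutative integral quantale.

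Fix $i$, and let $d=(\bot,\neg\ep_i)$ and $p'=(p\ra d)\ra d$. Both
\[r=(\bot,\neg(\ep_ip_1))\qquad\text{and}\qquad r=(\ep_i\neg p_0,\ \ep_i\neg p_0)\]
satisfy $rp\leq d$, the latter because $\ep_i^2=\bot$. So both satisfy $rp'\leq d$, which yields $\ep_ip'_1\leq p_1$ and $\ep_ip'_0\leq p_0$, respectively. Hence $e_d\geq(\ep_i,\ep_i)$, and $\bv_d e_d=1$.

Now let $u=(\bot,1)$ and
\[\phi=\begin{pmatrix}u&1&\bot\\ 1&\bot&u\end{pmatrix},\qquad\text{so that}\qquad(\lam,\lam')\circ\phi=(\lam u\vee\lam',\ \lam,\ \lam'u).\]
The right side displays $\lam$, and it displays the two components of $\lam'$ in its first and third entries. Thus the identity matrix is a support, and $\Kphi$ is (ccd). If $\phi$ were regular, Lemma \ref{support} would give $s_1,s_2,s_3\in\CQ$ with $us_1\vee s_2=\bot$ and $s_1\vee us_3=1$. The first equation forces $s_1=\bot$, and then the second is impossible. So (Z) fails.
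\end{exmp}

\section{Concluding remarks}

For a small quantaloid we have obtained
\[\text{Girard}\ \Lra\ \text{(D)}\ \Lra\ \text{(Z)}\ \Lra\ \bv_{\dom d=X}e_d=1_X\ \text{ for all }X,\]
with (D) and (Z) characterized in Theorems \ref{D_thm} and \ref{Z_thm}. None of these implications can be reversed, by Examples \ref{D_not_Girard}, \ref{Z_not_D} and \ref{cover_not_Z}. For commutative integral quantales the picture is
\[\bv_d e_d^2=1\iff\text{Girard}\iff\text{(D)}\ \Lra\ \text{(Z)}\ \Lra\ \bv_d e_d=1.\]
All five conditions coincide under \eqref{squares}. Without it, both one-way implications are strict, by Theorem \ref{exotic} and Example \ref{cover_not_Z}.

Unlike the criterion for (D), our criterion for (Z) involves an iteration. Example \ref{Z_not_D} shows that the iteration cannot be cut off after a fixed finite number of steps for general quantaloids. We do not know whether it can for commutative integral quantales.

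\end{document}
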